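\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\trev}{t_{\mathrm{rev}}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}

\title{\textsc{Passing through a stack with reversals,\\ one entry at a time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mansour, Skogman, and Smith defined the rev-tier of a permutation by sending it through a stack
repeatedly and reversing the leftover entries after each pass. They proved that the permutations of
maximal rev-tier form an Entringer family. We deduce this theorem, with a bijection, in a few lines
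from a rule for deleting the entry $1$. The same rule gives their description of the rev-tier by
separated pairs, their finite basis theorem with a sharp bound on the length, and a single functional
equation that yields the generating functions for every rev-tier.
\end{abstract}

\section{Introduction}

The permutations that a machine can sort are usually described by patterns, so we define these first.

\begin{definition}
A permutation $\sigma$ \emph{contains} $\tau$ if some subsequence of $\sigma$ has the same relative
order as $\tau$, and \emph{avoids} $\tau$ otherwise. A \emph{class} is a set of permutations closed
downward under containment. Its \emph{basis} consists of the minimal permutations outside it, and
$\Av(B)$ denotes the class of permutations avoiding every member of $B$.
\end{definition}

\begin{example}
The entries $3,5,2$ show that $31524$ contains $231$. The same permutation avoids $321$.
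\end{example}

Knuth~\cite{knuth} proved that one stack sorts exactly the class $\Av(231)$. Two stacks, in parallel
or in series, already give classes with infinite bases~\cite{tarjan,murphy}, and so restricted
machines have received much attention; see B\'ona's survey~\cite{bona}. Mansour, Skogman, and Smith
studied two machines that reuse one stack and never output an entry prematurely. The first~\cite{tier}
rereads the leftover entries in their previous order. The second~\cite{MSS}, which is our subject,
rereads them backwards.

\begin{definition}
A \emph{pass} proceeds as follows. If the top of the stack is the smallest value not yet output, it
is popped to the output. Otherwise the next input entry is pushed. The pass ends when neither move is
possible. Any entries left in the stack then form the input of a new pass, in the reverse of their
previous order. The \emph{rev-tier} $\trev(\sigma)$ is the number of passes after the first that are
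needed to output all of $\sigma$. We call $\sigma$ \emph{$(t+1)$-reverse pass sortable} if
$\trev(\sigma)\le t$.
\end{definition}

\begin{example}
On $2413$ the first pass outputs $1$. The second reads $342$ and outputs $2$, and the third reads
$43$ and finishes. Hence $\trev(2413)=2$.
\end{example}

Our main purpose is a simpler proof of the theorem of~\cite{MSS} that the permutations of maximal
rev-tier, sorted by the position of $1$, are counted by the Entringer numbers
(Theorem~\ref{thm:entringer} below). The original proof first characterizes the rev-tier by separated
pairs. It then builds a map from inversion sequences, checks it separately on odd and even entries,
and constructs an inverse. The proof here uses only Lemma~\ref{lem:delete}, which is read off from the
machine, and it can be read directly after that lemma.

The same lemma gives the other general results of~\cite{MSS}. Section~\ref{sec:classes} treats
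separated pairs and bases, and lowers the bound $3(t+1)$ on the length of a basis element to the sharp
value $2t+3$. Section~\ref{sec:gf} finds the generating functions from one equation, where~\cite{MSS}
divides the permutations into three families governed by five recurrences. Section~\ref{sec:wilf}
recovers the Wilf equivalence. No result of~\cite{MSS} is assumed.

Several ideas do come from that paper. Its Section~4 inserts a new smallest entry, records the
position of that entry, exploits reversal, and applies the kernel method. Lemma~\ref{lem:delete} can
be seen as a condensed form of the table of insertions given there. What is different here is that the
reversal is built into the recursion, and that the recursion is proved first and everything else is
derived from it.

\section{The classes of bounded rev-tier}\label{sec:classes}

Let $\ell(\sigma)$ and $r(\sigma)$ be the numbers of entries to the left and to the right of $1$ in
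$\sigma$. For $\sigma\in S_n$ with $n\ge2$, let $\sigma^-\in S_{n-1}$ be obtained by deleting $1$ and
lowering the other entries by one, and let $\sigma^*$ be the reverse of $\sigma^-$. Note that
$\sigma\mapsto(\ell(\sigma),\sigma^*)$ is a bijection from $S_n$ to $\{0,\dots,n-1\}\times S_{n-1}$.
Call $\sigma$ \emph{blocked} if $2$ is to the left of $1$ and not adjacent to it.

\begin{lemma}\label{lem:delete}
Let $\sigma\in S_n$ with $n\ge2$. Then
\[
\trev(\sigma)=
\begin{cases}
1+\trev(\sigma^*) & \text{if $\sigma$ is blocked},\\
\trev(\sigma^-) & \text{otherwise}.
\end{cases}
\]
Moreover, $\sigma$ is blocked if and only if $\ell(\sigma)+\ell(\sigma^*)\ge n$.
\end{lemma}

\begin{proof}
The machine pushes entries until it reaches $1$, which it outputs at once. If $\sigma$ is blocked,
then $2$ now lies under a larger entry. Nothing more is output in this pass, and the next pass reads a
copy of $\sigma^*$. Otherwise $2$ is on top of the stack or still in the input. The stack and the
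input are then exactly as they would be had $1$ been absent from the start, so the run continues as it
does for $\sigma^-$.

The sum $\ell(\sigma)+\ell(\sigma^*)$ counts the entries left of $1$ together with the entries other
than $1$ that are right of $2$. It is at most $n-2$ if $1$ precedes $2$, and it equals $n-1+d$ if $2$
precedes $1$ with $d$ entries between them.
\end{proof}

We now extend the separated pairs of~\cite{MSS} to values that need not be consecutive.

\begin{definition}
Let $a<b$ be entries of $\sigma$. The pair $(a,b)$ is \emph{separated} if some entry $m>b$, called a
\emph{separator}, lies between them in $\sigma$. It is \emph{down separated} if the order is $b,m,a$,
and \emph{up separated} if the order is $a,m,b$. A list of separated pairs \emph{alternates} if its
types are down, up, down, and so on. A \emph{chain of length $p\ge0$} is a sequence of entries
$a_0<a_1<\dots<a_p$ such that $(a_0,a_1),\dots,(a_{p-1},a_p)$ is an alternating list of separated
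pairs.
\end{definition}

Part (a) of the next theorem is the characterization in~\cite{MSS}. Part (b) is a variant suited to
pattern containment. For one pair, the passage between consecutive and arbitrary values goes back to
Claesson~\cite{claesson}.

\begin{theorem}\label{thm:pairs}
The rev-tier of a nonempty permutation $\sigma$ equals each of the following.
\begin{enumerate}
\item[(a)] The largest $p$ for which $\sigma$ has an alternating list of separated pairs
$(i_1,i_1+1),\dots,(i_p,i_p+1)$ with $i_1<\dots<i_p$.
\item[(b)] The largest length of a chain in $\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both numbers are $0$ for $\sigma=1$, so it suffices to show that they obey the recursion of
Lemma~\ref{lem:delete}. In this proof the entries of $\sigma^-$ and $\sigma^*$ keep their original
values. Observe that $1$ is never a separator, that reversal exchanges up and down, and that $\sigma$
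is blocked exactly when $(1,2)$ is down separated.

(a) If $\sigma$ is not blocked, no list uses $(1,2)$, so $\sigma$ and $\sigma^-$ have the same lists.
If $\sigma$ is blocked, removing the first pair from a list for $\sigma$ leaves a list for $\sigma^*$,
and putting $(1,2)$ in front of a list for $\sigma^*$ gives a list for $\sigma$.

(b) Suppose $\sigma$ is not blocked. Every chain of $\sigma^-$ is a chain of $\sigma$. If a chain of
$\sigma$ begins $1<a_1$, with separator $m$, then $2$ cannot precede $m$. Hence $a_1>2$, and replacing
$1$ by $2$ gives a chain of $\sigma^-$ of the same length.

Suppose $\sigma$ is blocked. Removing $a_0$ from a chain of $\sigma$ of positive length leaves a chain
of $\sigma^*$. Conversely, let $a_1<\dots<a_p$ be a chain of $\sigma^*$; we need a chain of length $p$
in $\sigma$. If $p=1$, take $1<2$. Otherwise $\sigma$ has a subsequence $a_1,m,a_2$ with $m>a_2$. If
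$2$ precedes $m$, take $1<2<a_2<\dots<a_p$. If not, then $m$ precedes $2$ and hence $1$, and we take
$1<a_1<\dots<a_p$.
\end{proof}

A chain in a subsequence is also a chain in the whole permutation, which gives the following.

\begin{corollary}
For every $t\ge0$, the permutations of rev-tier at most $t$ form a class.
\end{corollary}

We write $B_t$ for the basis of this class.

\subsection{The basis for two reverse passes}

\begin{theorem}\label{thm:B1}
We have $B_1=\{2413,\,2431,\,23154\}$.
\end{theorem}

\begin{proof}
The first two permutations have the chain $1<2<3$, the third has the chain $1<2<4$, and none contains
another. Conversely, let $a<b<c$ be a chain, with subsequences $b,m,a$ and $b,m',c$ where $m>b$ and
$m'>c$. If $m'$ precedes $a$, then these two entries together with $b$ and $c$ form $2413$ or $2431$.
Otherwise $b,m,a,m',c$ is a subsequence. It contains $2413$ if $m>c$, and it is a copy of $23154$ if
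$m<c$.
\end{proof}

\subsection{The lengths of basis elements}

\begin{theorem}\label{thm:finite}
The greatest length of an element of $B_t$ is $2t+3$. In particular, $B_t$ is finite.
\end{theorem}

\begin{proof}
An element of $B_t$ has a chain of length $t+1$. By minimality it consists of the $t+2$ entries of
this chain and at most $t+1$ separators.

For sharpness, start from the entry $1$ and, for $j=1,\dots,t+1$, attach $2j$ and $2j+1$ with $2j$
outermost, on the left if $j$ is odd and on the right if $j$ is even. This produces $231$, $23154$,
$6723154$, and so on. For odd $b$ the entries $1,\dots,b$ occupy consecutive positions. So the
separated pairs are exactly the pairs $(a,2j)$ with $a<2j$, their only separator is $2j+1$, and they
are down separated exactly when $j$ is odd. Thus $1<2<4<\dots<2t+2$ is the only chain of length $t+1$.
With its separators it uses all $2t+3$ entries, so the permutation lies in $B_t$.
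\end{proof}

\section{Maximal rev-tier and the Entringer numbers}\label{sec:entringer}

A permutation $\pi$ is \emph{alternating} if $\pi_1>\pi_2<\pi_3>\cdots$. Andr\'e~\cite{andre} showed
that those of length $n$ are counted by the Euler number $E_n$, where
$\sum_n E_nx^n/n!=\sec x+\tan x$. Entringer~\cite{entringer} refined the count by the first entry, and
so obtained the triangle of Seidel~\cite{seidel}. Families of sets with the same refined count are
called \emph{Entringer families}; many are collected by Gelineau, Shin, and Zeng~\cite{GSZ}.

\begin{definition}
Let $\E_{n,k}$ be the set of alternating permutations of length $n$ with first entry $k$, and let
$E_{n,k}=|\E_{n,k}|$. Let $\R_{n,k}$ be the set of $\sigma\in S_n$ with $\trev(\sigma)=n-2$ and
$\ell(\sigma)=k$, that is, with $1$ in position $k+1$.
\end{definition}

The decomposition~\eqref{eq:E} of alternating permutations used below is classical. Claussen and
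Ovenhouse~\cite[Section~2]{CO} use it in the same way for a different Entringer family.

\begin{theorem}[Mansour, Skogman, and Smith]\label{thm:entringer}
Let $n\ge3$. The maximal rev-tier in $S_n$ is $n-2$, and for $1\le k\le n-1$ there is an explicit
bijection $\R_{n,k}\to\E_{n-1,k}$. Hence $|\R_{n,k}|=E_{n-1,k}$, and exactly $E_{n-1}$ permutations of
length $n$ have rev-tier $n-2$.
\end{theorem}

\begin{proof}
Both permutations of length $2$ have rev-tier $0$. By Lemma~\ref{lem:delete} and induction, every
$\sigma\in S_n$ has $\trev(\sigma)\le n-2$, with equality if and only if $\trev(\sigma^*)=n-3$ and
$\ell(\sigma^*)\ge n-\ell(\sigma)$. So $\R_{n,0}$ is empty, and $\sigma\mapsto\sigma^*$ is a bijection
\begin{equation}\label{eq:R}
\R_{n,k}\longrightarrow\bigcup_{j=n-k}^{n-2}\R_{n-1,j}.
\end{equation}
Given $\pi\in\E_{n-1,k}$, delete the first entry and relabel the others by $1,\dots,n-2$ from largest
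to smallest. The result is alternating and begins with $n-1-\pi_2$. The only constraint linking $k$ to
the other entries is $\pi_2<k$, so this is a bijection
\begin{equation}\label{eq:E}
\E_{n-1,k}\longrightarrow\bigcup_{j=n-k}^{n-2}\E_{n-2,j}.
\end{equation}
Start by matching $\R_{2,1}=\{21\}$ with $\E_{1,1}=\{1\}$. For $n\ge3$, apply~\eqref{eq:R}, then the
bijections already built for $n-1$, and then the inverse of~\eqref{eq:E}.
\end{proof}

\begin{example}
Repeating~\eqref{eq:R} gives $241653\mapsto24531\mapsto2431\mapsto231\mapsto21$, where $\ell$ takes
the values $2,4,3,2,1$. Repeating~\eqref{eq:E} gives $21534\mapsto4132\mapsto312\mapsto21\mapsto1$,
whose first entries are the same numbers. So $241653\in\R_{6,2}$ corresponds to $21534\in\E_{5,2}$, as
it does under the bijection of~\cite{MSS}.
\end{example}

The theorem also shows that the shortest elements of $B_t$ have length $t+3$, and that there are
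$E_{t+2}$ of them.

\section{Generating functions for each rev-tier}\label{sec:gf}

Summing over nonempty permutations, and suppressing $y$ from the notation, put
\[
F(u,v)=\sum_{\sigma}y^{\trev(\sigma)}u^{\ell(\sigma)}v^{r(\sigma)}
\qquad\text{and}\qquad f(x)=xF(x,x).
\]
Thus $f$ counts permutations by length and exact rev-tier, and $xF(xw,x)$ is the refinement by the
position of $1$ considered in~\cite{MSS}.

\begin{proposition}
We have
\begin{equation}\label{eq:F}
(u-v-u^2)F(u,v)+yu^2F(v,u)=u-v-vf(v)+yuf(u).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$ with $\ell(\tau)=i$ and $r(\tau)=j$. By Lemma~\ref{lem:delete}, the unblocked $\sigma$ with
$\sigma^-=\tau$ have $\ell(\sigma)=0,\dots,i+1$ and rev-tier $\trev(\tau)$. The blocked $\sigma$ with
$\sigma^*=\tau$ have $\ell(\sigma)=j+2,\dots,i+j+1$ and rev-tier $\trev(\tau)+1$. In both cases
$\ell(\sigma)+r(\sigma)=i+j+1$, so together they contribute
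\[
y^{\trev(\tau)}\left(\frac{u^{i+2}v^j-v^{i+j+2}}{u-v}+y\,\frac{u^{i+j+2}-u^{j+2}v^i}{u-v}\right).
\]
Summing over $\tau$ gives $(u-v)(F(u,v)-1)=u^2F(u,v)-vf(v)+yuf(u)-yu^2F(v,u)$.
\end{proof}

We solve~\eqref{eq:F} by the kernel method~\cite{knuth,kernel}, first for one rev-tier at a time and
then for all of them together.

\subsection{One rev-tier at a time}

Let $G_t(u,v)$ be the sum of $u^{\ell(\sigma)}v^{r(\sigma)}$ over the nonempty $\sigma$ of rev-tier at
most $t$. Then $g_t(x)=1+xG_t(x,x)$ is the generating function of $\Av(B_t)$, and for $t\ge1$ the
difference $g_t-g_{t-1}$ counts the permutations of exact rev-tier $t$. Let
$C=C(x)=(1-\sqrt{1-4x})/(2x)$ be the Catalan series and put $q=xC(x)$, so that $x=q-q^2$.

\begin{theorem}\label{thm:rec}
Starting from $G_{-1}=0$ and $g_{-1}=1$, the series $g_t$ and $G_t$ are given for all $t\ge0$ by
\begin{align}
xg_t(x)&=q\,g_{t-1}(q)-q^2G_{t-1}(x,q),\label{eq:g}\\
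G_t(u,v)&=\frac{u\,g_{t-1}(u)-v\,g_t(v)-u^2G_{t-1}(v,u)}{u-v-u^2}.\label{eq:G}
\end{align}
\end{theorem}

\begin{proof}
Dividing~\eqref{eq:F} by $1-y$ and extracting the coefficient of $y^t$ gives~\eqref{eq:G}. Its
denominator vanishes at $(u,v)=(q,x)$, so its numerator does too, and this is~\eqref{eq:g}.
\end{proof}

The cases $t\le2$ are those computed explicitly in~\cite{MSS}. They now take a short form.

\begin{corollary}\label{cor:small}
We have
\[
g_0(x)=C,\qquad g_1(x)=\frac{1}{1-xC(q)},\qquad
g_2(x)=\frac{1}{1+C^2}\left(C\,g_1(q)+C^3-\frac{xC^2}{1-2q}\right).
\]
\end{corollary}

\begin{proof}
For $t=0$ we get $g_0=C$. Since $u-v-u^2=(u-vC(v))(1-u-vC(v))$, we also get
$G_0(u,v)=1/(1-u-vC(v))$.

For $t=1$, put $z=qC(q)$, so that $q=z(1-z)$ and $x=z(1-z)(1-z+z^2)$. Then
$1-x-z=(1-z)^2(1+z^2)$, and~\eqref{eq:g} gives
\[
xg_1(x)=z-\frac{q^2}{1-x-z}=z-\frac{z^2}{1+z^2}=\frac{x}{(1-z)(1+z^2)}.
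\]
Here $(1-z)(1+z^2)=1-z(1-q)=1-xC(q)$.

For $t=2$, equation~\eqref{eq:G} gives $(x^2+q^2)G_1(x,q)=q\,g_1(q)-q+x^2/(1-2q)$. Substitute this
into~\eqref{eq:g} and use $q=xC$.
\end{proof}

\begin{example}
Expanding gives $g_2-g_1=2x^4+26x^5+228x^6+\cdots$, in agreement with the data for rev-tier $2$
in~\cite{MSS}.
\end{example}

\subsection{All rev-tiers together}

There is a unique $s=s(x,y)\in\mathbb{Q}[[x,y]]$ with $s(0,0)=1$ and
\[
s(1+s)=(1+xs)^2(1+s-y^2).
\]
This follows from the implicit function theorem for formal power series, because at $x=y=0$ the
equation becomes $s^2=1$, which has $1$ as a simple root. Define $x_0=x$, $s_j=s(x_j,y)$, and
$x_{j+1}=x_j+x_j^2s_j$.

\begin{theorem}\label{thm:all}
The generating function for permutations by length and exact rev-tier is
\[
f(x)=\frac{1}{x(1+y)}\sum_{j\ge0}\frac{y^j\,x_j^2\,s_j\,(1+y+s_j)}{(1+s_0)(1+s_1)\cdots(1+s_j)}.
\]
\end{theorem}

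\begin{proof}
Write $H(u,v)$ for the right side of~\eqref{eq:F}, and set $u=x_1$ and $v=x$. The equation for $s$
says that $(1+s-y^2)u^2=s(1+s)x^2$. Hence $u-v-u^2=-y^2u^2/(1+s)$, while $v-u-v^2=-(1+s)x^2$. With
$D=F(v,u)-yF(u,v)/(1+s)$, equation~\eqref{eq:F} and its image under $u\leftrightarrow v$ become
\[
H(u,v)=yu^2D\qquad\text{and}\qquad H(v,u)=-(1+s)x^2D.
\]
Therefore $(1+s-y^2)H(u,v)+ysH(v,u)=0$. Expanding and dividing by $1-y^2$ gives
\begin{equation}\label{eq:iterate}
(1+s)\,xf(x)=\frac{x^2s(1+y+s)}{1+y}+y\,x_1f(x_1).
\end{equation}
Now iterate~\eqref{eq:iterate}. The remainder after $j$ steps is divisible by $y^j$.
\end{proof}

Equation~\eqref{eq:iterate} is the counterpart of the final functional equation of~\cite{MSS}. In the
notation used there, $w_0=1+xs$ and $f(x)=x/(1-2x)+(1+y)M^U(x,y,1)$.

\section{The unbalanced Wilf equivalence}\label{sec:wilf}

Two classes are \emph{Wilf equivalent} if they have the same generating function, and the equivalence
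is \emph{unbalanced} if their bases differ in size. Callan~\cite{callan} proved that $\Av(4321,3241)$
has generating function $1/(1-xC(xC(x)))$, and Bloom and Vatter~\cite{BV} gave a second proof. Taking
inverses gives the same series for $\Av(4321,4213)$. The following theorem was conjectured by Mansour,
Skogman, and Smith and first proved by Bean with a computer, as reported in~\cite{MSS}.

\begin{theorem}
The class $\Av(2413,2431,23154)$ has generating function $1/(1-xC(xC(x)))$, and so it is Wilf
equivalent to $\Av(4321,4213)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:B1} its generating function is $g_1$, which was found in
Corollary~\ref{cor:small}.
\end{proof}

\end{document}
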